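# Longitudinal Rescaling of QCD to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The rescaling $x^{0,3}\to\lambda x^{0,3}$ probes high energies when $\lambda$ is small. Its effect on the QCD action has been known only to one loop, and perturbation theory has been expected to fail for $|\ln\lambda|\gg1$. With a gauge-invariant lattice cut-off, we show that the limit $\lambda\to0$ exists at every order of the loop expansion, with or without quarks. The only renormalizations needed are those of the coupling and the field of a single two-dimensional principal chiral model. This governs the dependence of the action on $\ln\lambda$ to all orders. In place of anomalous powers of $\lambda$ we find, at leading-logarithmic accuracy, powers of $X=1+Ng^2|\ln\lambda|/8\pi$. The term $F_{03}^2$ keeps its classical coefficient, the mixed terms acquire a factor $X$, and $F_{12}^2$ acquires $X^{4(N^2-1)/N^2}$. We also sum the next-to-leading logarithms. The derivation is perturbative, and holds on a twisted transverse lattice of any finite size $L\geq3$.

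## 1. Introduction

Hadronic collisions at high energy and small momentum transfer involve two very different scales, one along the beam and one across it. The BFKL theory [1] and the color-glass condensate [2] both exploit this separation. Verlinde and Verlinde [3] built it into the action by rescaling the longitudinal coordinates by a factor $\lambda\sim s^{-1/2}$. On a transverse lattice [4], the rescaled theory is an array of two-dimensional chiral models, as discussed by Aref'eva and Volovich [5] and by Orland [6].

The quantum corrections to this rescaling were studied by Orland and Xiao, and in Xiao's thesis [7]. They integrated out the modes between a sphere and an ellipsoid in momentum space, and found anomalous powers of $\lambda$ at one loop, to first order in $\ln\lambda$. Cortés Cubero and Orland [8] corrected some coefficients and added quarks. These authors concluded that perturbation theory fails for small $\lambda$, because the longitudinal magnetic field then costs almost no action.

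A lattice with two fine and two coarse directions is a gauge-invariant setting for the same problem. Burgio, Feo, Peardon and Ryan [9] computed its one-loop couplings for the pure gauge theory, and noted that they diverge logarithmically with the anisotropy. Giordano [10] obtained the one-loop couplings for arbitrary spacings, and examined their consequences for the description by chiral models. His work is the closest to ours. The one-loop logarithms and their connection with chiral models are not new here.

A one-loop result cannot be used once $g^2|\ln\lambda|$ is of order one. It does not tell us how the logarithms sum, or whether higher orders bring new operators or inverse powers of $\lambda$. In this paper we settle these questions to all orders, including quarks. No new operator is needed, and the logarithms are generated by two known renormalization-group functions.

## 2. Classical Rescaling on the Lattice

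We work in Euclidean space with gauge group SU($N$), ${\rm Tr}\,T^aT^b=\delta^{ab}/2$ and $C_F=(N^2-1)/2N$. The transverse lattice spacing is our unit of length. The longitudinal coordinates $x^\alpha$, $\alpha=0,3$, lie on an infinite lattice of spacing $a=\lambda$. We write
$$\ell=\ln(1/\lambda),\qquad \int=a^2\sum_x .$$
Transverse sites, links and plaquettes are denoted by $n$, $l=(n,n')$ and $p$. The longitudinal link fields are $V_\alpha(x,n)$ and the transverse ones are $U_l(x)$.

The Wilson action with three independent couplings is, up to a constant,
$$
S_{\rm G}=\int\Big[\frac{2}{e^2a^4}\sum_n{\rm Re\,Tr}\,(1-V_{03})
+\frac1{t_0}\sum_{l,\alpha}{\rm Tr}\,(D_\alpha U_l)^\dagger D_\alpha U_l
-2h_0\sum_p{\rm Re\,Tr}\,U_p\Big].\tag{2.1}
$$
Here $V_{03}$ and $U_p$ are plaquette products, and
$$aD_\alpha U_l(x)=V_\alpha(x,n)\,U_l(x+a\hat\alpha)\,V_\alpha(x,n')^\dagger-U_l(x).$$
The quark action is
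$$
S_{\rm Q}=\int\sum_n\bar\psi_n(D_{\rm W}+m)\psi_n
+\frac12\int\sum_l\Big[\bar\psi_n(\kappa_0\gamma_l-\kappa_0')U_l\psi_{n'}
-\bar\psi_{n'}(\kappa_0\gamma_l+\kappa_0')U_l^\dagger\psi_n\Big].\tag{2.2}
$$
The operator $D_{\rm W}$ is the Wilson–Dirac operator in the longitudinal directions, and $\gamma_l$ is the Dirac matrix along $l$. The parameter $m$ includes the on-site part of the transverse Wilson term.

In the coordinates $x^\alpha/\lambda$ the cut-off is isotropic. Omitting mass and Wilson terms, the Lagrangian for smooth fields is then
$$
{\cal L}={\rm Tr}\Big(\frac{\lambda^{-2}}{e^2}F_{03}^2+\frac1{t_0}\sum_{\alpha,i}F_{\alpha i}^2+\lambda^2h_0F_{12}^2\Big)
+\bar\psi\,(\gamma_\alpha D_\alpha+\lambda\kappa_0\gamma_iD_i)\,\psi ,\tag{2.3}
$$
with $i=1,2$. The classically rescaled action of [3] is the case $e^2=t_0=1/h_0=g^2$, $\kappa_0=1$.

Small $\lambda$ in (2.3) thus means a longitudinal spacing finer than the transverse one. The blocking step in [7] makes the longitudinal spacing the coarser one. That case follows from ours by exchanging the two planes.

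## 3. Rescaling the Quantum Theory

In the quantum theory we must decide how the couplings in (2.1) and (2.2) depend on $\lambda$, if the physics at a fixed transverse cut-off is to stay the same.

To avoid infrared divergences without breaking gauge invariance, we use the twisted tube of Lüscher and Weisz [11]. The transverse lattice is $L\times L$, with $L\geq3$. Every field $\Phi$ satisfies
$$
\Phi(n+L\hat\jmath)=\Omega_j\Phi(n)\Omega_j^\dagger,\qquad \Omega_1\Omega_2=e^{2\pi i/N}\Omega_2\Omega_1 .
$$
Quarks are color–flavor matrices [12], so $N_f$ is zero or a multiple of $N$. A traceless field has transverse momenta $q=2\pi(j_1,j_2)/NL$, where $j_1$ and $j_2$ are not both divisible by $N$. Therefore
$$\omega^2=4\sin^2(q_1/2)+4\sin^2(q_2/2)>0 .$$
We expand about $U=V=1$. The loop expansion treats $e^2$, $t_0$ and $1/h_0$ as small quantities of the same order.

Let $C$ be a closed transverse path of $|C|$ links which uses no link twice. Let $O_C(x)$ be its Wilson loop, with twist matrices inserted if $C$ winds around the torus. We include sources $J_C(x)$ for the operators $Z^{-|C|}O_C(x)$, with $Z$ defined next.

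Let $b$ and $\zeta$ be the beta function and the field anomalous dimension of the two-dimensional lattice principal chiral model, given in Section 5. Define $t_0$ and $Z$ by
$$
\frac{dt_0}{d\ell}=-b(t_0),\qquad \frac{d\ln Z}{d\ell}=-\zeta(t_0),\qquad t_0|_{\ell=0}=t,\quad Z|_{\ell=0}=1,\tag{3.1}
$$
and set
$$
h_0=Z^{-4}h,\qquad \kappa_0=Z^{-1}\kappa,\qquad \kappa_0'=Z^{-1}\kappa' .\tag{3.2}
$$
Our main result is the following.

> *Fix $e,t,h>0$, $\kappa$, $\kappa'$ and $m>2|\kappa'|$. With the couplings (3.1) and (3.2), every connected correlation function of the operators $Z^{-|C|}O_C$ has a finite limit as $\lambda\to0$, at each order of the loop expansion. So does every connected Green's function of the gauge-fixed fields of Section 4.*

The functions $b$ and $\zeta$ do not depend on $L$, on $N_f$ or on the other couplings. Neither $e$ nor $m$ is renormalized.

Gauge invariance and dimensional analysis alone do not give this result. They allow a logarithmically divergent coefficient for every Wilson loop in the transverse plane. We must show that these divergences are absent.

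## 4. Power Counting

Write $V_\alpha=\exp(iaeA_\alpha)$ and $W_l=U_l/Z$. As coordinates for $U_l$ near the identity we take
$$\varphi_l=\text{the traceless part of }(W_l-W_l^\dagger)/2i .$$
This choice makes $\varphi_l$ linear in $W_l$. Here and below, "linear" means linear over the real numbers.

The lattice theory has the exact BRST symmetry
$$
sU_l=ie(c_nU_l-U_lc_{n'}),\qquad
sV_\alpha(x)=ie\,[c(x)V_\alpha(x)-V_\alpha(x)c(x+a\hat\alpha)],
$$
$$
s\psi=ie\,c\psi,\qquad s\bar\psi=ie\,\bar\psi c,\qquad sc=ie\,c^2 .
$$
In particular, $s\varphi_l$ is also linear in $W_l$. We fix the gauge with
$$
S_{\rm gf}=\int\sum_n{\rm Tr}\,{\cal G}^2,\qquad {\cal G}=\partial^*_\alpha A_\alpha+\frac et\,\nabla^*_i\varphi_i ,\tag{4.1}
$$
where $\partial^*$ and $\nabla^*$ are backward lattice derivatives. We add the Faddeev–Popov term, proportional to ${\rm Tr}\,\bar c\,s{\cal G}$, and a source $\rho_\Phi$ for each variation $s\Phi$. The Faddeev–Popov term is a shift of $\rho_A$ and $\rho_\varphi$ by terms proportional to $\partial\bar c$ and $(e/t)\nabla\bar c$.

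The cross term in (4.1) cancels the mixing of $A$ with $\varphi$. With $\hat k_\alpha=(2/a)\sin(ak_\alpha/2)$, the bosonic and ghost propagators have the denominators
$$
\hat k^2+\frac{e^2}{t}\,\omega^2\qquad\text{or}\qquad \hat k^2+ht\,\omega^2 .\tag{4.2}
$$
The second belongs to the part of $\varphi$ with $\nabla^*\!\cdot\varphi=0$. The quarks are massive because $m>2|\kappa'|$. We therefore have a two-dimensional lattice theory of finitely many massive fields.

It is convenient to give $\varphi$, $A$ and the ghosts an auxiliary mass $M$, which will be set to zero. For $\varphi$ we do this by adding $-(2M^2/t)\int\sum_l{\rm Re\,Tr}\,W_l$ to the action. For $A$ and the ghosts we add quadratic mass terms.

Assign weights as follows.

| weight | quantities |
|---|---|
| $0$ | $\varphi,\ A,\ c,\ \bar c,\ t$ |
| $1/2$ | $\psi,\ \bar\psi,\ \rho_\psi,\ \rho_{\bar\psi}$ |
| $1$ | $\partial,\ 1/a,\ e,\ m,\ \kappa,\ \kappa',\ \rho_A,\ \rho_\varphi,\ \rho_c$ |
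| $2$ | $h,\ J_C,\ M^2$ |

Every term in the Lagrangian has weight two. We call $e,m,\kappa,\kappa',h,J,M^2$ and $\rho$ *soft*. A vertex with soft factors of total weight $w_v$ and with $f_v$ quark legs has ultraviolet degree $2-w_v-f_v/2$. Boson and ghost lines have degree $-2$, quark lines have degree $-1$, and each loop adds $2$. A one-particle-irreducible (1PI) diagram with $E$ external quark legs therefore has degree
$$
D=2-w-E/2,\qquad w=\sum_vw_v .\tag{4.3}
$$
Differentiating a diagram with respect to a soft parameter lowers its degree by the weight of that parameter.

Let $\Gamma_r$ be the $r$-loop term of the 1PI generating functional, including counterterms. Define the *reference point* by $M=m=1$, with all other soft quantities and all external momenta zero. Let $T\Gamma_r$ be the Taylor polynomial of $\Gamma_r$ about this point, through total weight two, counting external quark fields. It is a local functional. All propagators stay massive on the segment from the reference point to the physical parameters.

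We use Reisz's power-counting and renormalization theorems [13]. They apply to integrands made of massive scalar and Wilson propagators, and of smooth periodic vertices with a naive continuum limit. Terms from the Haar measure are counted among the counterterms. The theorems state that a diagram converges as $a\to0$, once it and its subdiagrams have been Taylor-subtracted to the order of their degrees. We need their usual inductive form:

> **(R)** If $T\Gamma_j$ has a finite limit for all $j<r$, then $\Gamma_r-T\Gamma_r$ has a finite limit.

It remains to show that $T\Gamma_r$ is finite. We do this first for one link, and then for the full theory.

## 5. A Single Link

The material in this section is known in substance. The method is that of Brézin, Zinn-Justin and Le Guillou [14]. We give the argument because we need it with external gauge fields.

Consider
$$
S^{(1)}=\int\Big[\frac1{t_0}{\rm Tr}\,(D_\alpha U)^\dagger D_\alpha U-{\rm Re\,Tr}\,Q^\dagger W\Big],\qquad W=U/Z .\tag{5.1}
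$$
The gauge fields $A$ and $A'$ at the two ends of the link are external and independent. The complex matrix source $Q$ has weight two, and its constant part $(2M^2/t)\mathbb 1$ supplies the mass. We claim that $t_0$ and $Z$ can be chosen to make the 1PI functional $\Gamma^{(1)}[\varphi;A,A',Q]$ finite.

The action and the measure are invariant under local transformations $U\to gUg'^\dagger$, if the external fields are transformed too. The variation of $\varphi$ is linear in $W$, so its expectation value is expressed through $\varphi$ and $\delta\Gamma^{(1)}/\delta Q$. The Ward identity therefore closes on $\Gamma^{(1)}$.

Suppose that the theory is finite below $r$ loops. By (R) and lattice reflections, the $r$-loop divergence is
$$
\Delta=\int\Big[{\cal L}_2(\varphi,\partial\varphi,A,A')-{\rm Re\,Tr}\,Q^\dagger\,\delta W(\varphi)+a^{-2}v(\varphi)\Big],
$$
where ${\cal L}_2$ has weight two. It obeys the linearized Ward identity. This says that the classical action plus $\epsilon\Delta$ is invariant to first order in $\epsilon$, when the variation of $\varphi$ is computed from $W+\epsilon\,\delta W$. The most singular term, $a^{-2}v$, must be invariant by itself, and so is a constant.

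The part of the identity linear in $Q$ says that the surface $W(\varphi)+\epsilon\,\delta W(\varphi)$ is preserved by ${\rm SU}(N)\times{\rm SU}(N)$. This surface is thus the orbit of the point $\mathbb 1+\epsilon\,\delta W(0)$. Invariance under $U\to gUg^\dagger$ makes $\delta W(0)$ a multiple of $\mathbb 1$, and invariance under $U\to U^*$ makes the multiple real. Hence $\delta W$ is removed by a change of $Z$.

After this change, ${\cal L}_2$ is invariant under the original transformations, which we use to set $U=1$. The only invariant of weight two allowed by the lattice symmetries is ${\rm Tr}\,(A_\alpha-A'_\alpha)^2$. Hence ${\cal L}_2$ is proportional to the kinetic term, and is removed by a change of $t_0$. This proves the claim.

With minimal subtraction of the powers of $\ln a$, the functions $t_0$ and $Z$ obey the renormalization-group equations (3.1). The coefficients are known [15]:
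$$
b(t)=b_0t^2+b_1t^3+\cdots,\qquad b_0=\frac N{8\pi},\quad b_1=\frac{N^2}{128\pi^2},
$$
$$
\zeta(t)=\zeta_0\,t\,(1+\eta t+\cdots),\qquad \zeta_0=\frac{C_F}{4\pi},\quad \eta=\frac{N^2-2}{16N}.\tag{5.2}
$$
The value of $\eta$ follows from two results quoted in [15]. The two-loop anomalous dimension vanishes in the $\overline{\rm MS}$ scheme, and $\Lambda_{\overline{\rm MS}}/\Lambda_{\rm lat}=\sqrt{32}\,\exp[\pi(N^2-2)/2N^2]$. At the scale $\sqrt{32}/a$, the one-loop field normalizations of the two schemes agree, and $t_{\overline{\rm MS}}=t_0+\eta t_0^2+\cdots$.

## 6. Coupled Links

We now take the full theory, with the $t_0$ and $Z$ just found and with no other counterterms. Assume that $T\Gamma_j$ is finite for $j<r$.

At the reference point, each propagator stays on one transverse site or one transverse link. The fields $A$, $c$ and $\psi$ are free, and the links are independent copies of (5.1). The diagrams of $T\Gamma_r$ consist of these copies together with soft vertices. By (4.3), only those with
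$$w+E/2\leq2\tag{6.1}$$
occur. We divide them into two classes.

**The first class** contains the diagrams in which every internal line is a $\varphi$ line, and the term $(\nabla^*\!\cdot\varphi)^2$ of (4.1) is not inserted. The field $A$ is then external, as in Section 5. Apart from couplings to $A$, the available insertions are:

- the plaquette term or a source $J_C$;
- a hopping term with both quark legs external;
- the term $\rho_\varphi\,s\varphi$, or its Faddeev–Popov counterpart;
- the auxiliary mass term.

Each of these saturates (6.1), so at most one occurs. With no insertion, the diagram belongs to a single link, and the sum of such diagrams is finite by Section 5.

By (3.2), each insertion is linear in every $W_l$ which it contains, with a coefficient independent of $a$. The last three contain one link. They are special cases of the source $Q$, and are finite.

The first contains a product of the $W_l$ on distinct links. Since these links are independent, its first-order contribution to $\Gamma$ factorizes. Each $W_l$ is replaced by its expectation value in the background $\varphi_l$, which is a derivative of $\Gamma^{(1)}$ with respect to $Q$. No loop momentum passes from one factor to another, and each factor is finite. Thus the whole first class is finite.

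**The second class** contains all the other diagrams. We show first that they have only $\varphi$ and $A$ as external legs.

A vertex with a source $\rho$ saturates or exceeds (6.1). For $\rho_\psi$ and $\rho_{\bar\psi}$ this counts the external quark in which its quark line must end. No second soft vertex is then allowed. An internal $A$, ghost or quark line would need such a vertex, or two more powers of $e$. So no $\rho$ occurs in the second class. The same follows for external ghosts, since $\bar c$ interacts only through shifts of $\rho_A$ and $\rho_\varphi$.

If $E=2$, there is only one soft vertex, of weight one, and both quark legs are attached to it. Such a diagram either has no loop or is in the first class. If $E\geq4$, then (6.1) fails.

Diagrams with no $\varphi$ lines or legs are built from gauge, ghost and quark vertices alone. Each external $A$ brings a factor $e$, and terms linear in $A$ vanish on taking the color trace. These diagrams therefore give a constant and a multiple of $e^2\,{\rm Tr}A_\alpha^2$.

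The remaining diagrams contain one of the following:

- (a) one $A$ line, with both ends on vertices involving $\varphi$;
- (b) one insertion of $(e/t)^2(\nabla^*\!\cdot\varphi)^2$;
- (c) one ghost loop, closed on the vertex $(e/t)\,\bar c\,\nabla^*\!\cdot s\varphi$;
- (d) one quark loop with two hopping vertices.

There are no other cases. A quark loop cannot close after one hop. If an $A$ line joins a $\varphi$ vertex to a three-gluon, ghost or quark vertex, then (6.1) is saturated. The other two legs of that vertex must be external or joined to each other, so the diagram is reducible.

Each of (a)–(d) has $w=2$. It therefore has no external $A$ and no external derivative, and it diverges at most as a power of $\ln a$.

Moreover, each involves *only one link*. In (a) and (b), a single line is all that could connect two different links, and cutting it would disconnect the diagram. In (c), the vertex is a sum of single-link terms. In (d), the quark must leave and return along the same link, because $L\geq3$.

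Up to a constant, the $r$-loop divergence is therefore
$$
\Delta=\int\Big[\sum_lv_l(\varphi_l)+u\,e^2\sum_n{\rm Tr}A_\alpha^2\Big].\tag{6.2}
$$
Here $v_l$ is a power series in $\varphi_l$, whose coefficients are quadratic in $e,\kappa,\kappa'$. It is invariant under $\varphi_l\to g\varphi_lg^\dagger$, so it has no linear term. Neither $v_l$ nor $u$ depends on $M$, so we may determine them at $M=0$.

At $M=0$, BRST symmetry is exact and the propagators (4.2) are still massive. The functional $\hat\Gamma=\Gamma-S_{\rm gf}$ obeys the Slavnov–Taylor identity
$$
\sum_\Phi\int\frac{\delta\hat\Gamma}{\delta\rho_\Phi}\,\frac{\delta\hat\Gamma}{\delta\Phi}=0 .
$$
At $r$ loops, every term is finite except possibly those pairing $\Gamma_r$ with the classical action. Since $\Delta$ contains no sources, the identity requires $s\Delta=0$.

The variation of the second term of (6.2) is proportional to $u\,{\rm Tr}A_\alpha\partial_\alpha c$. The variation of the first term contains no $A$ and cannot cancel this. Hence $u=0$.

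Suppose that the $v_l$ are not all constant. Let $v_l^{(d)}$ be their homogeneous parts of the lowest degree $d>0$ which occurs; we know that $d\geq2$. To lowest order in $\varphi$, we have $s\varphi_l=e(c_n-c_{n'})$. At each site $n$, the condition $s\Delta=0$ then gives
$$
\sum_{l\ni n}\pm\frac{\partial v_l^{(d)}}{\partial\varphi_l}=0 ,
$$
up to constant color rotations on boundary links. The four terms depend on four different variables, so each is constant. Being homogeneous of degree $d-1\geq1$, each vanishes. This is a contradiction, so the $v_l$ are constant.

The cancellation can be seen directly for a U(1) link, where $\varphi=\sin\theta$. At one loop, (a), (b) and (c) give a common logarithm times $-\frac12(1-\cos\theta)^2$, $\frac12\cos^2\theta$ and $-\cos\theta$. Their sum is independent of $\theta$.

We have shown that $T\Gamma_r$ is finite, apart from a constant independent of all fields and sources. By (R) and induction, $\Gamma$ is finite to all orders.

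Conjugation by $\Omega_1$ or $\Omega_2$ is a symmetry, and no nonzero traceless matrix commutes with both. Hence there are no tadpoles. The connected functions are finite sums of trees, made of massive propagators and the finite vertices of $\Gamma$. This proves the result stated in Section 3.

## 7. The Rescaled QCD Action

The flow (3.1), (3.2) is also necessary. At each $\lambda$ it is an invertible change of variables between formal series, so any tuning of the bare couplings can be written in terms of $e,t,h,\kappa,\kappa',m$. Suppose that the tuning holds fixed some of the finite quantities of Section 3, such as ratios of correlators in which $Z$ cancels. Suppose also that these quantities determine the parameters at lowest order, with a nonsingular Jacobian. We can then solve for the parameters order by order. Each coefficient of the solution has a limit as $\lambda\to0$, because the coefficients of the conditions do. Every divergence of the bare couplings therefore comes from (3.1) and (3.2).

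Define
$$
X=1+b_0t\,\ell,\qquad \nu=\frac{\zeta_0}{b_0}=\frac{N^2-1}{N^2}.
$$
From (3.1) we have $d(1/t_0)/d\ell=b_0+b_1t_0+\cdots$ and $d\ln Z/dt_0=\zeta(t_0)/b(t_0)$. Integrating at fixed $X$,
$$
\frac1{t_0}=\frac Xt+\frac N{16\pi}\ln X+O(t),\tag{7.1}
$$
$$
Z^{-1}=\Big(\frac t{t_0}\Big)^{\nu}\Big[1+\nu\Big(\eta-\frac N{16\pi}\Big)(t-t_0)+O(t^2)\Big].\tag{7.2}
$$
Together with (3.2), these sum the leading and next-to-leading logarithms of $\lambda$ at all loop orders.

For the Euclidean-invariant theory, the lowest-order constants are $e^2=t=1/h=g^2$ and $\kappa=1$. Substituting into (2.3) gives the rescaled Lagrangian at leading-logarithmic accuracy:
$$
\boxed{\;{\cal L}_{\rm eff}=\frac1{g^2}{\rm Tr}\Big(\lambda^{-2}F_{03}^2+X\sum_{\alpha,i}F_{\alpha i}^2+\lambda^2X^{4\nu}F_{12}^2\Big)
+\bar\psi\big(\gamma_\alpha D_\alpha+\lambda X^{\nu}\gamma_iD_i\big)\psi\;}\tag{7.3}
$$
with $X=1+Ng^2\ell/8\pi$. For SU(3), $\nu=8/9$ and $4\nu=32/9$.

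The next-to-leading logarithms also require the one-loop terms in $e$, $t$ and $h$. For $N_f=0$ we take them from the infinite-volume calculation of [10]. In doing so we make the usual assumption that matching conditions at finite $L$ tend to those of infinite volume as $L\to\infty$. The result of Section 3 and equations (7.1) and (7.2) do not depend on this assumption.

Let $g$ be the $\overline{\rm MS}$ coupling at the inverse transverse spacing. The appendix to this section gives
$$
\frac1{e^2}=\frac1{g^2}+k_{03},\qquad \frac1t=\frac1{g^2}+k_\perp,\qquad h=\frac1{g^2}+k_{12},
$$
up to $O(g^2)$, where
$$
\begin{aligned}
k_{03}&=\frac{N(55\ln2-1)}{48\pi^2},\\
k_\perp&=k_{03}+\frac{C_F}4+N\Big(\frac{Y}{16\pi}-\frac1{16}-\frac5{48\pi}\Big),\\
k_{12}&=k_{03}+\frac{C_F}{2\pi}\Big(Y-1+\frac2\pi\Big)-\frac{5N}{12\pi^2}.
\end{aligned}\tag{7.4}
$$
Here $Y=5\ln2-4G/\pi$, and $G$ is Catalan's constant.

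Expanding (7.1) and (7.2) now gives the logarithms in the two-loop anisotropy coefficients:
$$
\begin{aligned}
\frac1{t_0}&=\frac1{g^2}+k_\perp+b_0\ell+g^2\,(b_1\ell+{\rm const})+O(g^4),\\
h_0&=\frac1{g^2}+k_{12}+4\zeta_0\ell\\
&\quad+g^2\Big[2\zeta_0(4\zeta_0-b_0)\,\ell^2+4\zeta_0(k_{12}-k_\perp+\eta)\,\ell+{\rm const}\Big]+O(g^4).
\end{aligned}\tag{7.5}
$$
For SU(3), the square bracket is $0.0647\,\ell^2+0.1046\,\ell+{\rm const}$. The coupling $1/e^2$ contains no logarithm at any order.

### 7.1 Appendix: The One-Loop Constants

Let the spacings be $a_\mu$. Put $\chi_\mu=\cos a_\mu k_\mu$ and $R=\sum_\mu\hat k_\mu^2+\varepsilon^2$, where $\varepsilon$ is an infrared regulator. The one-loop result of [10], Table 1, is that the inverse squared coupling in the $\mu\nu$ plane must be $1/g^2+K_{\mu\nu}$. In momentum-space form,
$$
\begin{aligned}
K_{\mu\nu}=\lim_{\varepsilon\to0}\bigg\{&\int\!\frac{d^4k}{(2\pi)^4}\bigg[\frac{C_F}2\,a_\mu^2a_\nu^2\,\frac{\hat k_\mu^2+\hat k_\nu^2}R
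+\frac N4\,\frac{a_\mu^2\chi_\nu+a_\nu^2\chi_\mu}R\\
&\qquad+N\,\frac{(1+\chi_\mu)(1+\chi_\nu)-\frac13\chi_\mu\chi_\nu}{R^2}\bigg]
+\frac{11N}{48\pi^2}\ln\varepsilon^2\bigg\}-\frac N{48\pi^2}.
\end{aligned}\tag{7.A.1}
$$
The last constant is common to all planes and all spacings. We have fixed it by the known isotropic value $K=0.169956\,N-1/(8N)$ for the $\overline{\rm MS}$ coupling [16].

We do the longitudinal integrals first. As $a\to0$, with $\varepsilon^2$ absorbed into $\omega^2$,
$$
\int\!\frac{d^2k}{(2\pi)^2}\frac1R\simeq I\equiv\frac1{4\pi}\ln\frac{32}{a^2\omega^2},\qquad
\int\!\frac{d^2k}{(2\pi)^2}\frac{\chi_\alpha}R\simeq I-\frac14,\qquad
\int\!\frac{d^2k}{(2\pi)^2}\frac1{R^2}\simeq\frac1{4\pi\omega^2}.
$$
Factors of $\chi_\alpha$ do not change the last limit. The transverse averages needed are standard square-lattice integrals:
$$
\langle\ln\omega^2\rangle=\frac{4G}\pi,\qquad \langle\chi_1\ln\omega^2\rangle=\frac2\pi-1,\qquad
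\Big\langle\frac{1-\chi_1}{\omega^2}\Big\rangle=\frac14,\qquad \Big\langle\frac{1-\chi_1\chi_2}{\omega^2}\Big\rangle=\frac1\pi .
$$
We also need $\langle1/(\omega^2+\varepsilon^2)\rangle\simeq(1/4\pi)\ln(32/\varepsilon^2)$.

In the $03$ plane only the third term of (7.A.1) survives, and $K_{03}\to k_{03}$. In the other planes, the three terms give, in order,
$$
K_{\alpha i}-k_{03}\simeq\frac{C_F}4+\frac N4\Big(\frac{2\ell+Y}{4\pi}-\frac14\Big)-\frac{5N}{48\pi},
$$
$$
K_{12}-k_{03}\simeq\frac{C_F}{2\pi}\Big(2\ell+Y-1+\frac2\pi\Big)+\frac N{8\pi}\Big(1-\frac2\pi\Big)-\frac N{4\pi}\Big(\frac12+\frac2{3\pi}\Big).
$$
The constants are (7.4). The coefficients of $\ell$ in the three planes are $0$, $b_0$ and $4\zeta_0$. These are the values required by (3.1) and (3.2), so the four-dimensional calculation checks our result at one loop.

We can also compare with Table I of [9], at $\lambda=1/10$. The differences are of the size expected from the neglected powers of $\lambda$.

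| | asymptotic form | Ref. [9] |
|---|---|---|
| $K_{\alpha i}-K_{03}$ | $0.167N-0.125/N$ | $0.165N-0.123/N$ |
| $K_{12}-K_{\alpha i}$ | $0.312N-0.396/N$ | $0.309N-0.393/N$ |

## 8. The Limit of High Energy

The flow (3.1) is an expansion in $t_0$, which decreases as $\lambda\to0$. It therefore becomes more accurate at high energy. For large $\ell$,
$$
t_0\sim\frac{8\pi}{N\ell},\qquad h_0\propto\ell^{\,4\nu},\qquad \kappa_0\propto\ell^{\,\nu}.
$$
The effective anomalous exponents, such as $d\ln h_0/d\ell=4\zeta(t_0)$, vanish as $1/\ell$. The classical powers of $\lambda$ in (2.3) are thus corrected only by powers of $\ln\lambda$, whose exponents are independent of $N_f$.

The concern raised in [7, 8] was that the coefficient of $F_{12}^2$ tends to zero. It does, as $\lambda^2\ell^{4\nu}$, and the longitudinal magnetic flux does fluctuate strongly. Applying our result to a single plaquette gives, at leading-logarithmic accuracy,
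$$
\frac1N\langle{\rm Re\,Tr}\,U_p\rangle=X^{-4\nu}\longrightarrow0 .
$$
The ultraviolet effect of these fluctuations, however, is exactly the factor $Z^4$. The product $h_0\langle{\rm Re\,Tr}\,U_p\rangle$ has a finite limit at every order. The large number $g^2/\lambda^2$ never appears as an expansion parameter.

It also follows that the $F_{12}^2$ term cannot be discarded at distances comparable to the transverse spacing. It supplies the squared mass $ht\,\omega^2$ in (4.2), which stays finite as $\lambda\to0$. At lowest order, Euclidean invariance requires this to equal the other squared mass, $e^2\omega^2/t$.

## 9. Discussion

We have shown that the lattice QCD action keeps its form under an arbitrarily large longitudinal rescaling, to all orders of perturbation theory. Its couplings follow the flow of one principal chiral model. The reason is that an irreducible divergent diagram can depend on more than one transverse link only through a single insertion of an operator already present. Gauge invariance then excludes all new interactions.

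The result has definite limits. It concerns the perturbation series on a finite twisted transverse lattice, and we have not proved that the remainders are uniform in $L$. It does not construct the theory nonperturbatively, or give a scattering amplitude. The cut-off also differs from the ellipsoid of [7, 8], so (7.3) is not an extrapolation of the coefficients found there for $\lambda$ near one.

Two calculations would extend the explicit formulas. The quark contributions to (7.4), and the one-loop term in $\kappa$, would complete the next-to-leading logarithms for $N_f>0$. The two-loop constants in $e$, $t$ and $h$ would give the next order of logarithms in the pure gauge theory, since $b$ and $\zeta$ are already known to three loops [15].

## References

1. E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP **44** (1976) 443; I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. **28** (1978) 822.
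2. L. McLerran and R. Venugopalan, Phys. Rev. D **49** (1994) 2233.
3. H. Verlinde and E. Verlinde, hep-th/9302104.
4. W. A. Bardeen and R. B. Pearson, Phys. Rev. D **14** (1976) 547; W. A. Bardeen, R. B. Pearson and E. Rabinovici, Phys. Rev. D **21** (1980) 1037.
5. I. Ya. Aref'eva, hep-th/9311115; I. Ya. Aref'eva and I. V. Volovich, hep-th/9412155.
6. P. Orland, Phys. Rev. D **77** (2008) 056004.
7. P. Orland and J. Xiao, Phys. Rev. D **80** (2009) 016005; J. Xiao, *Renormalization of QCD under Longitudinal Rescaling*, arXiv:0906.0167.
8. A. Cortés Cubero and P. Orland, arXiv:1203.5141; see also Phys. Rev. D **84** (2011) 065034.
9. G. Burgio, A. Feo, M. Peardon and S. M. Ryan, hep-lat/0303005.
10. M. Giordano, *Renormalisation of gauge theories on general anisotropic lattices and high-energy scattering in QCD*, arXiv:1506.04529.
11. M. Lüscher and P. Weisz, Nucl. Phys. B **266** (1986) 309.
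12. G. Parisi, in *Progress in Gauge Field Theory*, Cargèse 1983 (Plenum, 1984).
13. T. Reisz, Commun. Math. Phys. **116** (1988) 81; **117** (1988) 79; Nucl. Phys. B **318** (1989) 417. See also M. Lüscher, *Selected topics in lattice field theory*, Les Houches 1988.
14. E. Brézin, J. Zinn-Justin and J. C. Le Guillou, Phys. Rev. D **14** (1976) 2615.
15. P. Rossi and E. Vicari, hep-lat/9307014 and hep-lat/9401029.
16. A. Hasenfratz and P. Hasenfratz, Phys. Lett. B **93** (1980) 165; M. Lüscher and P. Weisz, Nucl. Phys. B **452** (1995) 234.
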